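\documentclass[11pt]{amsart}

\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage{enumerate}
\usepackage{tikz-cd}
\usepackage{geometry}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}

\theoremstyle{definition}
\newtheorem{dfn}[thm]{Definition}
\newtheorem{exa}[thm]{Example}
\newtheorem{rem}[thm]{Remark}

\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\BM}{\mathrm{BM}}
\newcommand{\hvol}{\widehat{\operatorname{vol}}}

\DeclareMathOperator{\codim}{codim}
\DeclareMathOperator{\Supp}{Supp}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\mld}{mld}
\DeclareMathOperator{\ddiv}{div}
\DeclareMathOperator{\sbs}{\mathbf{B}}

\begin{document}

\title[Termination of flips for Moishezon pairs]{Termination of flips with projective centers \\ for Moishezon pairs of log general type}
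\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the termination of flips on Moishezon varieties, with no projectivity or K\"ahler assumption on the models. Given a klt Moishezon pair $(X,B)$ of arbitrary dimension such that $B$ or $K_X+B$ is big, we prove that a $(K_X+B)$-MMP terminates whenever its exceptional loci are contracted onto projective subspaces. For pairs of log general type we remove this condition in dimension at most $7$, and in dimension $8$ if the stable base locus of $K_X+B$ contains no divisor. The proofs use the lower semicontinuity of minimal log discrepancies, as stated in a recent preprint of Landi, and a homological substitute for the degree of a subvariety.
\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

Moishezon varieties are compact complex varieties that are bimeromorphic to projective ones. By a theorem of Artin \cite{Artin70}, they are the same as proper integral algebraic spaces over $\C$. They appear as soon as one performs the operations of the Minimal Model Program (MMP) locally. For instance, if a projective manifold of general type contains two numerically equivalent flipping loci and we flip only one of them, then the result is neither projective nor K\"ahler; see Example~\ref{exa:nonprojective}. Flips exist in this generality \cite{VP21,LM22}, so it is natural to ask whether they also terminate.

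For projective klt pairs of log general type, the MMP with scaling terminates by \cite{BCHM10}. Han, Qi and Zhuang \cite{HQZ25} bounded the Cartier indices along an arbitrary MMP of such a pair, and Han, Liu and Zhuang \cite{HLZ25} deduced termination in dimension at most $5$. Recently, Hashizume \cite[Theorem 1.1]{Has26} settled the projective case in all dimensions.

\begin{thm}[Hashizume]
\label{thm:projective}
Let $(X,B)$ be a projective klt pair such that $B$ or $K_X+B$ is big. Then every $(K_X+B)$-MMP consisting of projective varieties terminates.
\end{thm}

The proof of Theorem~\ref{thm:projective} relies on the cone theorem and on the existence of minimal models and Mori fiber spaces for all the pairs involved. Shokurov's approach via minimal log discrepancies \cite{Sho04} needs a polarization as well, since it uses that a subvariety of a projective scheme is never homologous to zero; see the accounts in \cite[Theorem 4.8]{CGN24} and \cite[Theorem 4.7]{HL25}. This property already fails on Moishezon threefolds. Termination results beyond the projective setting, such as \cite{HW26} for the MMP with scaling, use a K\"ahler class in place of the polarization.

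Our goal is to prove termination without any global positive class. We allow all MMP steps $X \to Z \leftarrow X^+$ between Moishezon varieties, with no condition on $\Q$-factoriality or on the relative Picard number (see Definition~\ref{dfn:step}). The \emph{center} of such a step is the image in $Z$ of the exceptional locus of $X \to Z$. The main theorem of this paper reads as follows.

\begin{thm}
\label{thm:main}
Let $(X,B)$ be a klt Moishezon pair, of any dimension, such that $B$ or $K_X+B$ is big. Then there is no infinite sequence of steps of a $(K_X+B)$-MMP whose centers are projective.
\end{thm}

The condition concerns each center on its own, and no ample class on it is required to extend to a neighborhood. It is automatic for centers of dimension at most one, and in particular for contractions to points. When all the varieties involved are projective, we recover Theorem~\ref{thm:projective}, though not the uniform bound on the number of steps obtained in \cite{Has26}.

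We do not know whether the condition on the centers can be dropped in every dimension. We can drop it in the following cases, where $\sbs(-)$ denotes the stable base locus.

\begin{thm}
\label{thm:low_dimension}
Let $(X,B)$ be a klt Moishezon pair such that $B$ or $K_X+B$ is big. Then every $(K_X+B)$-MMP terminates, provided that one of the following holds:
\begin{enumerate}[\normalfont (i)]
\item $\dim X \leq 6$;
\item $\dim X = 7$ and $\sbs(K_X+B) \neq X$, which is the case if $K_X+B$ is big;
\item $\dim X = 8$ and $\codim_X \sbs(K_X+B) \geq 2$.
\end{enumerate}
\end{thm}

Bigness enters only through the finiteness of the set of minimal log discrepancies along the MMP. We therefore also obtain an extension of Shokurov's theorem \cite{Sho04}.

\begin{thm}
\label{thm:ACC}
Assume the ACC conjecture for minimal log discrepancies of $n$-dimensional quasi-projective pairs with coefficients in a finite set. Then the conclusions of Theorems~\ref{thm:main} and~\ref{thm:low_dimension} hold for all log canonical Moishezon pairs of dimension $n$, without any bigness assumption.
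\end{thm}

Theorems~\ref{thm:main}--\ref{thm:ACC} depend on the lower semicontinuity of minimal log discrepancies. This was conjectured by Ambro \cite{Amb99} and is the main theorem of Landi's recent preprint \cite{Landi26}. We quote it as Theorem~\ref{thm:LSC} and use it as a black box. Sections~\ref{section:index} and~\ref{section:homology} are independent of it.

\medskip

Let us outline the proof of Theorem~\ref{thm:main}. We first adapt the local volume estimate of \cite{HQZ25} to algebraic spaces. Given an infinite MMP, Shokurov's argument then produces an integer $d$ and closed subsets $W_i \subseteq X_i$ with two properties: no step creates a $d$-dimensional subvariety of $W_{i+1}$, and infinitely many steps destroy a $d$-dimensional subvariety $P$ of $W_i$. This is absurd once we know that $P$ is not homologous to zero in $W_i$. To see this, we use that the canonical class is defined on both sides of the step. If $P$ were the boundary of a chain, then we could cap this chain with a power of the canonical class and compute its boundary over the center from either side. One side gives a nonzero multiple of the image of $P$, and the other gives zero. For Theorem~\ref{thm:low_dimension} we pass to a suitable normal variety mapping to $W_i$, and we show that the center can be troublesome only if this variety has dimension at least $7$.

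\medskip

\textbf{Organization of the paper}:
In Section~\ref{section:preliminaries} we collect the facts that we need about Moishezon pairs, minimal log discrepancies and MMP steps.

In Section~\ref{section:index} we bound the Cartier indices along an MMP with big boundary.

Section~\ref{section:homology} contains the two new ingredients, Propositions~\ref{prop:nonvanishing} and~\ref{prop:low_dimension}.

In Section~\ref{section:termination} we prove Theorems~\ref{thm:main}, \ref{thm:low_dimension} and~\ref{thm:ACC}, and we give an example.

\section{Preliminaries}
\label{section:preliminaries}

The ground field is $\C$. A \emph{Moishezon variety} is an integral algebraic space which is proper over $\C$, and a \emph{subvariety} of an algebraic space is an integral closed subspace. Closed subsets carry their reduced structure, and the empty set has dimension $-\infty$. Homology groups are those of the associated analytic spaces and have rational coefficients.

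We follow \cite{KM98} for singularities of pairs. These notions, as well as being Cartier or relatively ample, are \'etale local, so they apply to algebraic spaces. The same holds for the Negativity lemma \cite[Lemma 3.39]{KM98}. Every Moishezon variety receives a birational morphism from a smooth projective variety, by Chow's lemma and resolution of singularities.

\subsection{Moishezon pairs}

A \emph{Moishezon pair} $(X,B)$ is a normal Moishezon variety $X$ together with an $\R$-divisor $B \geq 0$ such that $K_X+B$ is $\R$-Cartier. We write $A_{X,B}(E)$ for the log discrepancy of a prime divisor $E$ over $X$.

An $\R$-divisor $D$ on $X$, not necessarily $\R$-Cartier, is \emph{big} if
\[
D \sim_\R \pi_* H + R ,
\]
where $\pi \colon Y \to X$ is a birational morphism from a smooth projective variety, $H$ is an ample $\Q$-divisor on $Y$, and $R \geq 0$. For $\R$-Cartier divisors this is the usual notion, by Kodaira's lemma. The \emph{stable base locus} $\sbs(D)$ is the intersection of the supports of all effective $\R$-divisors $G \sim_\R D$, and it equals $X$ if there is no such divisor.

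\subsection{Minimal log discrepancies}

Let $(X,B)$ be a log canonical pair and let $V \subsetneq X$ be a subvariety. We set
\[
\mld_V(X,B) \coloneqq \min \big\{ A_{X,B}(E) \mid E \text{ is a prime divisor over $X$ with center } V \big\} .
\]
The minimum exists and is invariant under \'etale pullback, as one sees on a log resolution. By \cite[Section 2]{Amb99}, applied to finitely many \'etale charts, the numbers $\mld_V(X,B)$ form a finite set as $V$ varies, and
\begin{equation}
\label{eq:general_point}
\mld_x(X,B) = \mld_V(X,B) + \dim V \quad \text{for a general closed point } x \in V .
\end{equation}

\begin{thm}[{\cite[Theorem 1.1]{Landi26}}]
\label{thm:LSC}
Let $U$ be a normal variety and let $\Delta \geq 0$ be an $\R$-divisor on $U$ such that $K_U+\Delta$ is $\R$-Cartier. Then the function $x \mapsto \mld_x(U,\Delta)$ is lower semicontinuous on the set of closed points of $U$.
\end{thm}

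We use this result only through the next lemma.

\begin{lem}
\label{lem:sublevel}
Let $(X,B)$ be a log canonical Moishezon pair of dimension $n$ and let $\mu \in \R$. The following statements hold:
\begin{enumerate}[\normalfont (i)]
\item The closed points $x \in X$ with $\mld_x(X,B) \leq \mu$ are the closed points of a closed subset $W \subseteq X$.
\item A subvariety $V \subsetneq X$ lies in $W$ if and only if $\mld_V(X,B) + \dim V \leq \mu$.
\item We have $\mld_V(X,B) \leq n$ for every subvariety $V \subsetneq X$.
\end{enumerate}
\end{lem}

\begin{proof}
Closedness can be checked on an \'etale cover, so (i) follows from Theorem~\ref{thm:LSC}. Part (ii) follows from (i) and \eqref{eq:general_point}. For $\mu = n$ the set $W$ contains $X_{\mathrm{reg}} \setminus \Supp B$, so $W = X$, and (iii) follows from (ii).
\end{proof}

\subsection{MMP steps and their centers}

\begin{dfn}
\label{dfn:step}
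Let $(X,B)$ be a Moishezon pair. A \emph{step of a $(K_X+B)$-MMP} is a diagram
\begin{center}
\begin{tikzcd}
(X,B) \arrow[dr, "f" swap] \arrow[rr, "\varphi", dashed] && (X^+,B^+) \arrow[dl, "f^+"] \\
& Z
\end{tikzcd}
\end{center}
of birational maps between normal Moishezon varieties, where
\begin{itemize}
\item $f$ is a morphism but not an isomorphism, and $-(K_X+B)$ is $f$-ample;
\item $f^+$ is a morphism which contracts no divisor;
\item $B^+ = \varphi_* B$, and $K_{X^+}+B^+$ is $\R$-Cartier and $f^+$-ample.
\end{itemize}
Its \emph{center} is the closed subset $T \subsetneq Z$ of points over which $f$ is not an isomorphism. We set
\[
F \coloneqq f^{-1}(T) \quad \text{and} \quad F^+ \coloneqq (f^+)^{-1}(T) .
\]
A \emph{$(K_X+B)$-MMP} is a sequence of such steps starting from $(X,B)$.
\end{dfn}

This definition includes both flips and divisorial contractions.

\begin{rem}~
\label{rem:step}
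\begin{enumerate}[(i)]
\item Over $Z \setminus T$ the divisor $K_{X^+}+B^+$ is both $f^+$-ample and a pullback, so $f^+$ is an isomorphism there. Thus $\varphi$ induces an isomorphism of pairs $X \setminus F \simeq X^+ \setminus F^+$.

\item For every prime divisor $E$ over $X$ we have $A_{X,B}(E) \leq A_{X^+,B^+}(E)$, and the inequality is strict if the center of $E$ on $Z$ lies in $T$. This is \cite[Lemma 3.38]{KM98}, applied \'etale locally on $Z$. In particular, being klt or log canonical is preserved.

\item There is a Cartier divisor $L$ on $X$ such that $-L$ is $f$-ample and $L^+ \coloneqq \varphi_* L$ is Cartier and $f^+$-ample. Indeed, among the $\R$-divisors $D$ supported on $\Supp(K_X+B)$, those for which $D$ and $\varphi_* D$ are $\R$-Cartier form a subspace defined over $\Q$. Both ampleness conditions are open in it, so we may take a multiple of a rational approximation of $K_X+B$.
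\end{enumerate}
\end{rem}

\section{Local volumes and Cartier indices}
\label{section:index}

Let $(U,\Delta)$ be a quasi-projective klt pair of dimension $n$ and let $u \in U$ be a closed point. For a real valuation $v$ centered at $u$, set $\mathfrak{a}_\lambda(v) \coloneqq \{ g \in \OO_{U,u} \mid v(g) \geq \lambda \}$ and
\[
\vol(v) \coloneqq \limsup_{\lambda \to \infty} \frac{\dim_\C \OO_{U,u}/\mathfrak{a}_\lambda(v)}{\lambda^n/n!} .
\]
The \emph{local volume} $\hvol(u,U,\Delta)$, introduced by Li \cite{Li18}, is the infimum of $A_{U,\Delta}(v)^n \vol(v)$ over all such valuations with finite log discrepancy. We need the following result of Xu and Zhuang.

\begin{thm}[{\cite[Corollary 1.4]{XZ21}}]
\label{thm:XZ}
The Cartier index at $u$ of any $\Q$-Cartier Weil divisor on $U$ is at most $n^n / \hvol(u,U,\Delta)$.
\end{thm}

In the projective case the next proposition is due to Han, Qi and Zhuang \cite[Theorem 1.1]{HQZ25}. The idea of the proof is theirs. We give the details because our models need not be schemes.

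\begin{prop}
\label{prop:index}
Let $(X,B)$ be a klt Moishezon pair of dimension $n$ such that $B$ or $K_X+B$ is big. There is an integer $r \geq 1$ with the following property. If $(X',B')$ is obtained from $(X,B)$ by finitely many MMP steps and if $U \to X'$ is an \'etale morphism from an affine variety, then $rD$ is Cartier for every $\Q$-Cartier Weil divisor $D$ on $U$.
\end{prop}

\begin{proof}
If $K_X+B$ is big, pick $0 \leq G \sim_\R K_X+B$ and $0 < t \ll 1$. Then $(X,B+tG)$ is klt, it has the same MMP steps as $(X,B)$, and $B+tG$ is big. We may thus assume that $B$ is big. Write
\[
B \sim_\R \pi_* H + R
\]
with $\pi \colon Y \to X$, $H$ and $R$ as in the definition of bigness.

\medskip

\emph{Step 1}: We find $0 < \varepsilon < 1$ such that, for every effective $H_1 \sim_\Q H$, the divisor
\[
B(H_1) \coloneqq (1-\varepsilon) B + \varepsilon R + \varepsilon \pi_* H_1 \sim_\R B
\]
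is a klt boundary on $X$.

Write $K_Y + B_Y = \pi^*(K_X+B)$ and set $\Theta \coloneqq \pi^*(\pi_* H + R - B) - H$. Since $H_1 - H$ is $\Q$-principal, we have
\[
\pi^*\big(K_X + B(H_1)\big) = K_Y + B_Y + \varepsilon (\Theta + H_1) .
\]
As $(X,B)$ is klt, there is $c>0$ such that $A_{X,B}(E) \geq c \, A_Y(E)$ for every prime divisor $E$ over $Y$. The multiplicities of $H_1$ at the points of $Y$ are bounded by the degree of $H$ in a fixed projective embedding. Hence the log canonical thresholds of the divisors $H_1$ are bounded away from zero, and there is $C>0$ such that
\[
\ord_E(\Theta + H_1) \leq C \, A_Y(E) \quad \text{for all $E$ and all $H_1$.}
\]
Any $0 < \varepsilon < \min \{ 1, c/C \}$ has the required property.

Since $B(H_1) \sim_\R B$, the map $X \dashrightarrow X'$ is also a $\big(K_X+B(H_1)\big)$-MMP. Hence the push-forward of $B(H_1)$ is a klt boundary on $X'$ by Remark~\ref{rem:step}(ii).

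\medskip

\emph{Step 2}: We bound local volumes from below.

Let $\rho \colon \widetilde{U} \to U$ be a small $\Q$-factorialization \cite[Corollary 1.4.3]{BCHM10}. Denote by $\Delta$ and $M$ the divisors on $\widetilde{U}$ obtained from $(1-\varepsilon)B + \varepsilon R$ and $\pi_* H$, respectively, by pushing forward to $X'$, pulling back to $U$ and taking the strict transform. Fix a closed point $u \in \widetilde{U}$ and a valuation $v$ centered at $u$ with $A \coloneqq A_{\widetilde{U},\Delta}(v) < \infty$.

Let $m \geq 1$ be such that $mH$ and $mM$ are Cartier, and let $g$ be a local equation of $mM$ at $u$. We regard $H^0(Y,mH)$ as a subspace of $\C(Y) \subseteq \C(\widetilde{U})$. For every nonzero $s \in H^0(Y,mH)$, the function $gs$ is regular at $u$, and by Step 1 the pair
\[
\Big( \widetilde{U}, \, \Delta + \frac{\varepsilon}{m} \ddiv(gs) \Big)
\]
is klt near $u$. In particular, $(\widetilde{U},\Delta)$ is klt and $v(gs) \leq mA/\varepsilon$. Multiplication by $g$ therefore induces an injective linear map
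\[
H^0(Y,mH) \hookrightarrow \OO_{\widetilde{U},u} / \mathfrak{a}_{mA/\varepsilon + 1}(v) .
\]
Letting $m \to \infty$, we obtain $(H^n) \leq (A/\varepsilon)^n \vol(v)$. Thus
\[
\hvol(u,\widetilde{U},\Delta) \geq \varepsilon^n (H^n) .
\]

\emph{Step 3}: We conclude.

Set $r \coloneqq \big\lceil n^n / \big(\varepsilon^n (H^n)\big) \big\rceil !$. If $D$ is a $\Q$-Cartier Weil divisor on $U$, then $\rho^* D$ is a Weil divisor because $\rho$ is small. Hence $r\rho^* D$ is Cartier by Step 2 and Theorem~\ref{thm:XZ}. The morphism $\rho$ is birational and crepant for a klt pair, so by the relative basepoint-free theorem \cite[Theorem 3.24]{KM98} the divisor $kr\rho^*D$ is $\rho$-free for all $k \gg 0$. Being numerically trivial over $U$, it is the pullback of a Cartier divisor. Applying this to two consecutive values of $k$ shows that $rD$ is Cartier.
\end{proof}

\section{Homology classes of contracted subvarieties}
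\label{section:homology}

\subsection{Contracting diagrams}

Let $W$ be a reduced separated algebraic space of finite type over $\C$. We denote by $h_d(W)$ the dimension of the subspace of the Borel--Moore homology group $H^{\BM}_{2d}(W)$ spanned by the classes of $d$-dimensional subvarieties. It is a non-negative integer. If $W$ is proper, then Borel--Moore homology is ordinary homology, and we say that a subvariety $P \subseteq W$ is \emph{null in $W$} if $[P] = 0$ in $H_{2 \dim P}(W)$. A projective scheme has no null subvarieties, since subvarieties have positive degree. See \cite[Section 19.1]{Ful98} for the formal properties of Borel--Moore homology.

\begin{dfn}
\label{dfn:contracting}
Let $d \geq 0$ be an integer. A \emph{$d$-contracting diagram} consists of morphisms
\[
W \xrightarrow{\ g \ } V \xleftarrow{\ g^+ \ } W^+
\]
of reduced proper algebraic spaces, a closed subset $T \subseteq V$ with preimages $F \subseteq W$ and $F^+ \subseteq W^+$, and line bundles $L$ on $W$ and $L^+$ on $W^+$, such that:
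\begin{enumerate}[(a)]
\item $g$ and $g^+$ are isomorphisms over $V \setminus T$, and $L \simeq L^+$ over $V \setminus T$;
\item $L^{-1}$ is $g$-ample and $L^+$ is $g^+$-ample;
\item $\dim F \leq d$ and $\dim F^+ < d$.
\end{enumerate}
\end{dfn}

The spaces may be reducible and arbitrarily singular. The point of part (ii) below is that its conclusion holds in the homology of $T$, and not merely in that of $V$.

\begin{prop}
\label{prop:nonvanishing}
Consider a $d$-contracting diagram. The following statements hold:
\begin{enumerate}[\normalfont (i)]
\item We have $h_d(W^+) \leq h_d(W)$. The inequality is strict if $F$ contains a $d$-dimensional subvariety which is not null in $W$.
\item If a $d$-dimensional subvariety $P \subseteq F$ is null in $W$, then $g(P)$ is null in $T$.
\end{enumerate}
\end{prop}

\begin{proof}
We identify $U \coloneqq V \setminus T$ with $W \setminus F$ and with $W^+ \setminus F^+$. There is a long exact sequence
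\[
\cdots \to H^{\BM}_{k+1}(U) \xrightarrow{\ \partial \ } H_k(F) \to H_k(W) \to H^{\BM}_k(U) \to \cdots ,
\]
and similarly for $(W^+,F^+)$ and $(V,T)$, with boundary maps $\partial^+$ and $\partial_T$. These sequences are natural under proper push-forward, so
\begin{equation}
\label{eq:boundaries}
g_* \circ \partial = \partial_T = g^+_* \circ \partial^+ \colon \ H^{\BM}_{k+1}(U) \to H_k(T) .
\end{equation}
Note also that $H_{2d}(F^+) = 0$, because $\dim F^+ < d$.

\medskip

\noindent (i)
Restriction to $U$ maps the span of the $d$-dimensional subvarieties of $W$, and that of $W^+$, onto the span of the $d$-dimensional subvarieties of $U$. For $W^+$ this map is injective, since $H_{2d}(F^+)=0$. For $W$ its kernel contains the class of every $d$-dimensional subvariety of $F$. The assertion follows.

\medskip

\noindent (ii)
Set $p \coloneqq d - \dim g(P)$, $\theta \coloneqq c_1(L)^p$ and $\theta^+ \coloneqq c_1(L^+)^p$. By (a), the classes $\theta$ and $\theta^+$ have the same restriction $\theta_U \in H^{2p}(U)$. Since $P$ is null in $W$, there is $\beta \in H^{\BM}_{2d+1}(U)$ such that $\partial \beta = [P]$ in $H_{2d}(F)$. The boundary maps commute with cap product by even-degree classes of the ambient space, so \eqref{eq:boundaries} gives
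\[
g_* \big( \theta \cap [P] \big) = g_* \partial (\theta_U \cap \beta) = g^+_* \partial^+ (\theta_U \cap \beta) = g^+_* \big( \theta^+ \cap \partial^+ \beta \big)
\]
in $H_{2d-2p}(T)$. The right-hand side vanishes, since $\partial^+\beta \in H_{2d}(F^+) = 0$. The left-hand side equals $(L^p \cdot P_t) \, [g(P)]$, where $P_t$ is a general fiber of $P \to g(P)$. This fiber has dimension $p$ and $L^{-1}$ is ample on it, so $(L^p \cdot P_t) \neq 0$. Hence $[g(P)] = 0$ in $H_{2d-2p}(T)$.
\end{proof}

\subsection{Contracting diagrams of small dimension}

We now show that no assumption on $T$ is needed for normal varieties of dimension at most $6$.

\begin{lem}
\label{lem:divisor}
A prime divisor $P$ on a normal Moishezon variety $W$ is not null in $W$.
\end{lem}

\begin{proof}
Let $\pi \colon Y \to W$ be a birational morphism from a smooth projective variety, and let $P_Y$ be the strict transform of $P$. Suppose that $P$ is null in $W$. Then $[P_Y]$ vanishes in the Borel--Moore homology of the open set on which $\pi$ is an isomorphism. Hence there is a $\pi$-exceptional $\Q$-divisor $E$ such that $P_Y - E$ is homologically, and thus numerically, trivial. Since $\pi_*(P_Y-E) = P \geq 0$, the Negativity lemma gives $P_Y - E \geq 0$. But a nonzero effective divisor on a projective variety is not numerically trivial.
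\end{proof}

The dimension count in the next proof is a relative form of \cite[Lemma 5-1-17]{KMM87}.

\begin{prop}
\label{prop:low_dimension}
Consider a $d$-contracting diagram in which $W$, $V$ and $W^+$ are normal Moishezon varieties of dimension $m$, where $d < m \leq 6$. If $\dim F = d$, then $h_d(W^+) < h_d(W)$.
\end{prop}

\begin{proof}
By Proposition~\ref{prop:nonvanishing}(i) it suffices to find a $d$-dimensional subvariety of $F$ which is not null in $W$. Suppose that there is none. Then $d \leq m-2$ by Lemma~\ref{lem:divisor}.

\medskip

\emph{Step 1}: We shrink $T$.

The morphisms $g$ and $g^+$ are birational, so $\dim T \leq \dim F^+ < d$. Let $T' \subseteq T$ be the closed subset over which $g$ or $g^+$ is not an isomorphism. Since $V$ is normal and $T$ has codimension at least two, the isomorphism $L \simeq L^+$ extends over $V \setminus T'$. Moreover, $g^{-1}(T \setminus T')$ has dimension less than $d$, so $\dim g^{-1}(T') = d$. We may therefore replace $T$ with $T'$. By Zariski's main theorem, over each point of $T$ at least one of $g$ and $g^+$ now has a positive-dimensional fiber.

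\medskip

\emph{Step 2}: We find a large component of $T$.

Among the $d$-dimensional subvarieties $P \subseteq F$, choose one for which $b \coloneqq \dim g(P)$ is maximal. By Proposition~\ref{prop:nonvanishing}(ii), $g(P)$ is null in $T$. A point of a compact space is not null, so $b \geq 1$. An irreducible component of $T$ is not null either, as one sees by restricting to the complement of the other components. Hence $g(P)$ is strictly contained in an irreducible component $T_1$ of $T$, and
\[
t \coloneqq \dim T_1 \geq b+1 \geq 2 .
\]

\emph{Step 3}: We count dimensions over $T_1$.

Let $\Gamma$ be the normalization of the component of $W \times_V W^+$ which dominates $V$, with projections $q \colon \Gamma \to W$ and $q^+ \colon \Gamma \to W^+$. The line bundle $q^* L^{-1} \otimes (q^+)^* L^+$ is ample over $V$ and trivial over $V \setminus T$. It is therefore of the form $\OO_\Gamma(D)$, where $D$ is a Cartier divisor supported over $T$. By Step 1, every fiber of $\Gamma \to V$ over $T$ is positive-dimensional, so it meets $\Supp D$. Hence some prime component $D_1$ of $D$ maps onto $T_1$.

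The subvarieties $q(D_1) \subseteq F$ and $q^+(D_1) \subseteq F^+$ both map onto $T_1$. The first has dimension at most $d-1$ by the maximality of $b$, and the second has dimension at most $d-1$ by (c). Since $D_1$ is finite over $q(D_1) \times_{T_1} q^+(D_1)$, comparing general fibers over $T_1$ yields
\[
m-1-t \leq 2(d-1-t) .
\]
Therefore $m + 1 + t \leq 2d \leq 2m-4$, that is, $m \geq t+5 \geq 7$. This is a contradiction.
\end{proof}

\section{MMP for Moishezon pairs}
\label{section:termination}

\subsection{The critical loci of an infinite MMP}

Throughout this subsection we consider an infinite MMP of $n$-dimensional log canonical Moishezon pairs:
\begin{equation}
\label{eq:MMP}
\begin{tikzcd}[column sep = 1.5em]
(X_0,B_0) \arrow[dr, "f_0" swap] \arrow[rr, dashed, "\varphi_0"] && (X_1,B_1) \arrow[dl, "f_0^+"] \arrow[dr, "f_1" swap] \arrow[rr, dashed, "\varphi_1"] && (X_2,B_2) \arrow[dl, "f_1^+"] \arrow[r, dashed] & \cdots \\
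& Z_0 && Z_1
\end{tikzcd}
\end{equation}
We denote by $T_i \subset Z_i$ the center of $\varphi_i$, and by $F_i \subset X_i$ and $F_i^+ \subset X_{i+1}$ its preimages. We also set
\[
\mathcal{M} \coloneqq \big\{ \mld_V(X_i,B_i) \mid i \geq 0, \ V \subsetneq X_i \text{ a subvariety} \big\} .
\]
The next lemma is the part of Shokurov's argument \cite{Sho04} that does not involve projectivity.

\begin{lem}
\label{lem:critical_loci}
Assume that $\mathcal{M}$ satisfies the ascending chain condition. After discarding finitely many steps, there are an integer $d \geq 0$ and closed subsets $W_i \subseteq X_i$ such that:
\begin{enumerate}[\normalfont (i)]
\item $\varphi_i$ induces an isomorphism $W_i \setminus F_i \simeq W_{i+1} \setminus F_i^+$ for every $i$;
\item $\dim (W_i \cap F_i) \leq d$ for every $i$, with equality for infinitely many $i$;
\item $\dim (W_{i+1} \cap F_i^+) < d$ for every $i$.
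\end{enumerate}
\end{lem}

\begin{proof}
Set
\[
a_i \coloneqq \min \big\{ \mld_V(X_i,B_i) \mid V \subseteq F_i \big\} \quad \text{and} \quad \alpha_\ell \coloneqq \inf_{i \geq \ell} a_i .
\]
We claim that each infimum is attained. Let $i \geq \ell$ be such that $a_i < a_j$ for all $\ell \leq j < i$, and let $E$ be a divisor over $X_i$ with center in $F_i$ and $A_{X_i,B_i}(E) = a_i$. For $\ell \leq j < i$, Remark~\ref{rem:step}(ii) gives $A_{X_j,B_j}(E) \leq a_i < a_j$, so the center of $E$ on $X_j$ is not contained in $F_j$. Thus $X_\ell \dashrightarrow X_i$ is an isomorphism of pairs at the generic point of the center of $E$, and $a_i$ is one of the finitely many minimal log discrepancies of $(X_\ell,B_\ell)$. The successive minima of $(a_i)_{i \geq \ell}$ therefore take finitely many values, which proves the claim.

Hence $(\alpha_\ell)_\ell$ is a non-decreasing sequence in $\mathcal{M}$. After discarding finitely many steps, it is constant, equal to some $\alpha$. Then $a_i \geq \alpha$ for all $i$, with equality for infinitely many $i$. Choose $d$ such that, for infinitely many $i$, the set $F_i$ contains a $d$-dimensional subvariety $P_i$ with $\mld_{P_i}(X_i,B_i) = \alpha$. Let $W_i \subseteq X_i$ be the closed subset given by Lemma~\ref{lem:sublevel} for $\mu = \alpha + d$.

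Part (i) follows from Remark~\ref{rem:step}(i). By Lemma~\ref{lem:sublevel}(ii), every subvariety $V \subseteq W_i \cap F_i$ satisfies $\alpha + \dim V \leq \alpha + d$, and $P_i \subseteq W_i$ whenever $P_i$ is defined. This gives (ii).

Finally, let $V \subseteq F_i^+$ be a subvariety and let $E$ compute $\mld_V(X_{i+1},B_{i+1})$. The center of $E$ on $Z_i$ lies in $T_i$, so its center on $X_i$ lies in $F_i$. By Remark~\ref{rem:step}(ii) we obtain
\[
\mld_V(X_{i+1},B_{i+1}) > A_{X_i,B_i}(E) \geq \alpha .
\]
If moreover $V \subseteq W_{i+1}$, then Lemma~\ref{lem:sublevel}(ii) forces $\dim V < d$. This gives (iii).
\end{proof}

\begin{prop}
\label{prop:obstructions}
Assume that $\mathcal{M}$ satisfies the ascending chain condition. The following statements hold for the infinite MMP \eqref{eq:MMP}:
\begin{enumerate}[\normalfont (i)]
\item For infinitely many $i$, the center $T_i$ contains a subvariety which is null in $T_i$.
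\item If $c \in \{0,1,2\}$ and $\codim_{X_0} \sbs(K_{X_0}+B_0) \geq c$, then $n \geq 7+c$.
\end{enumerate}
\end{prop}

\begin{proof}
No $\varphi_i^{-1}$ contracts a divisor, so the hypothesis of (ii) passes from $(X_i,B_i)$ to $(X_{i+1},B_{i+1})$. We may thus discard finitely many steps and take $d$ and $W_i$ as in Lemma~\ref{lem:critical_loci}. Let $I$ be the infinite set of indices $i$ such that $\dim(W_i \cap F_i) = d$, and for each $i \in I$ fix a $d$-dimensional subvariety $P_i \subseteq W_i \cap F_i$. For every $i$, let $L_i$ and $L_i^+$ be the line bundles on $X_i$ and $X_{i+1}$ provided by Remark~\ref{rem:step}(iii).

\medskip

\noindent (i)
The morphisms
\[
W_i \longrightarrow f_i(W_i) \cup T_i \longleftarrow W_{i+1} ,
\]
together with $T_i$ and the restrictions of $L_i$ and $L_i^+$, form a $d$-contracting diagram. By Proposition~\ref{prop:nonvanishing}(i), the non-negative integers $h_d(W_i)$ do not increase, so they are eventually constant. Hence $P_i$ is null in $W_i$ for all large $i \in I$. For these indices $f_i(P_i)$ is null in $T_i$ by Proposition~\ref{prop:nonvanishing}(ii).

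\medskip

\noindent (ii)
By Lemma~\ref{lem:critical_loci}(i)(iii), every $d$-dimensional subvariety of $W_{j+1}$ is the strict transform of a unique $d$-dimensional subvariety of $W_j$ which is not contained in $F_j$. Tracing $P_i$ back in this way, we obtain for each $i \in I$ a $d$-dimensional subvariety $Q_i \subseteq W_0$ at whose generic point $X_0 \dashrightarrow X_i$ is an isomorphism. The $Q_i$ are pairwise distinct, because $i$ is the first index $j$ for which the strict transform of $Q_i$ on $X_j$ lies in $F_j$.

Let $N_0$ be an irreducible component of the closure of $\bigcup_{i \in I} Q_i$ which contains infinitely many of the $Q_i$. Then $N_0 \subseteq W_0$ and $m \coloneqq \dim N_0 > d$.

We first show that $m \leq n-c$. Let $0 \leq G \sim_\R K_{X_0}+B_0$ and let $G_i$ be its push-forward to $X_i$. The set $F_i$ is covered by curves contracted by $f_i$, and $G_i$ is negative on them, so $F_i \subseteq \Supp G_i$. It follows that $Q_i \subseteq \Supp G$ for all $i \in I$. Hence $N_0 \subseteq \sbs(K_{X_0}+B_0)$, which yields the inequality.

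It remains to show that $m \geq 7$. Define subvarieties $N_i \subseteq W_i$ of dimension $m$ inductively: since $m>d$, Lemma~\ref{lem:critical_loci}(ii) shows that $N_i \not\subseteq F_i$, and we let $N_{i+1}$ be the strict transform of $N_i$. Denote by $\widetilde{N}_i$ the normalization of $N_i$ and by $V_i$ the normalization of $f_i(N_i) = f_i^+(N_{i+1})$. As normalizations are finite, the induced morphisms
\[
\widetilde{N}_i \longrightarrow V_i \longleftarrow \widetilde{N}_{i+1} ,
\]
together with the preimage of $T_i$ and the pullbacks of $L_i$ and $L_i^+$, form a $d$-contracting diagram. Thus $h_d(\widetilde{N}_{i+1}) \leq h_d(\widetilde{N}_i)$ for all $i$. If $i \in I$ and $Q_i \subseteq N_0$, then $P_i \subseteq N_i$, so the preimage of $T_i$ in $\widetilde{N}_i$ has dimension $d$. If we had $m \leq 6$, then by Proposition~\ref{prop:low_dimension} the inequality would be strict for infinitely many $i$, which is impossible.
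\end{proof}

\subsection{Proofs of the main results}

\begin{proof}[\textbf{Proof of Theorems~\ref{thm:main} and~\ref{thm:low_dimension}}]
Suppose that \eqref{eq:MMP} is an infinite MMP with $(X_0,B_0) = (X,B)$. We claim that $\mathcal{M}$ is finite.

We use the following statement \cite[Lemma 2.2]{HQZ25}. Given integers $n$ and $r$ and a finite set $\Lambda \subset [0,1]$, there is a set $S \subset \R_{\geq 0}$, meeting every bounded interval in a finite set, with this property: if $(U,\Delta)$ is an $n$-dimensional quasi-projective log canonical pair with coefficients in $\Lambda$, and $rD$ is Cartier for every $\Q$-Cartier Weil divisor $D$ on $U$, then all log discrepancies of $(U,\Delta)$ lie in $S$.

The coefficients of $B_i$ are among those of $B$. By Proposition~\ref{prop:index}, the statement thus applies to all affine \'etale charts of all the pairs $(X_i,B_i)$, with the same $r$ and $\Lambda$. Together with Lemma~\ref{lem:sublevel}(iii), this gives $\mathcal{M} \subseteq S \cap [0,n]$ and proves the claim.

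By Proposition~\ref{prop:obstructions}(i), infinitely many centers contain a null subvariety, so they are not projective. This proves Theorem~\ref{thm:main}. Cases (i), (ii) and (iii) of Theorem~\ref{thm:low_dimension} contradict Proposition~\ref{prop:obstructions}(ii) for $c=0$, $c=1$ and $c=2$, respectively.
\end{proof}

\begin{proof}[\textbf{Proof of Theorem~\ref{thm:ACC}}]
For any infinite MMP \eqref{eq:MMP}, every element of $\mathcal{M}$ is a minimal log discrepancy of an $n$-dimensional affine pair whose coefficients are among those of $B_0$. Hence $\mathcal{M}$ satisfies the ascending chain condition by assumption, and we conclude by Proposition~\ref{prop:obstructions} as above.
\end{proof}

\begin{rem}
The proof shows that in Theorem~\ref{thm:main} it is enough to assume that all but finitely many centers contain no null subvariety. For arbitrary centers our method stops at the inequality $m \geq 7$ in Proposition~\ref{prop:low_dimension}, and we leave termination open outside the cases of Theorem~\ref{thm:low_dimension}.
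\end{rem}

\subsection{An example}

The following standard construction shows that the steps allowed in Theorem~\ref{thm:main} can leave the projective category immediately, in every dimension $n \geq 4$.

\begin{exa}
\label{exa:nonprojective}
Fix integers $p > q \geq 1$ and set $n \coloneqq p+q+1$. The projective bundle
\[
Y \coloneqq \P_{\P^p}\big(\OO \oplus \OO(1)^{\oplus (q+1)}\big)
\]
has a section $P \simeq \P^p$ with normal bundle $\OO(-1)^{\oplus(q+1)}$. The tautological linear system defines a flipping contraction $h \colon Y \to \overline{Y}$ which maps $P$ to a point. Let $H$ be a sufficiently ample divisor on $\overline{Y}$, let $D$ be the pullback of a general member of $|2H|$, and let $X \to Y$ be the double cover branched along $D$. Then $X$ is a projective manifold of general type, and the preimage of $P$ consists of two disjoint copies $P'$ and $P''$.

The anti-invariant part of $H^k(X)$ is $H^k(Y \setminus D, \mathcal{L})$, where $\mathcal{L}$ is the rank one local system of the cover. The variety $h(Y \setminus D)$ is affine and $P$ is the only nontrivial fiber of $h$. By Artin vanishing and the Leray spectral sequence, this group vanishes for $k > \max\{n,2p\}$, and in particular for $k = 2n-2$. Hence lines $\ell' \subset P'$ and $\ell'' \subset P''$ are homologous in $X$.

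Now flip only $P'$. This is a step of a $K_X$-MMP whose center is a point. If $\ell^+$ is a line in the flipped locus $\P^q \subset X^+$, then every divisor $M$ on $X$ and its strict transform $M^+$ satisfy
\[
M^+ \cdot (\ell^+ + \ell'') = - M \cdot \ell' + M \cdot \ell'' = 0 .
\]
Thus the Moishezon manifold $X^+$ is not projective, and consequently not K\"ahler.
\end{exa}

\end{document}
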